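\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator\lk{\mathrm{lk}}
\newcommand{\Sp}{\mathbb{S}}

\title{Counting edges of nearly regular flag manifolds\\ in every odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the edge case of the flag upper bound conjecture, in every odd dimension and for every number of vertices, for flag homology manifolds that are nearly regular. This class contains every flag homology manifold in which the numbers of non-neighbors of the vertices differ by at most a factor of two. The balanced join of circles is the only maximizer. The same bound holds for nearly regular flag Eulerian complexes, and we determine all maximizers among them. Both results come from an inequality of Caro--Wei type that is tight on every join of circles. We do not settle the conjecture without the regularity assumption.
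\end{abstract}

\section{Introduction}

By the upper bound theorem of McMullen \cite{M} and Stanley \cite{St}, no simplicial sphere has more faces than a neighborly sphere of the same dimension on the same number of vertices. For flag spheres a different extremal complex is expected. For $n\geq 4m$, write $J_m(n)$ for the join of $m$ circles with $n$ vertices in total, each circle having length $\lfloor \frac nm\rfloor$ or $\lceil\frac nm\rceil$. The inequality below is a consequence of a conjecture of Nevo and Petersen \cite[Conjecture 6.3]{NP}, and the uniqueness statement goes back to Lutz and Nevo \cite[Conjecture 6.3]{LN}.

\begin{conjecture}\label{conj: spheres}
Let $m\geq 2$ and let $\Delta$ be a flag homology $(2m-1)$-sphere on $n$ vertices. Then $f_i(\Delta)\leq f_i(J_m(n))$ for all $i$. If equality holds for some $1\leq i\leq m$, then $\Delta=J_m(n)$.
\end{conjecture}

Zheng \cite[Conjecture 6.1]{Z1} proposed that the inequalities need no topology beyond Euler characteristics.

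\begin{conjecture}\label{conj: Eulerian}
Let $m\geq 2$ and let $\Delta$ be a flag $(2m-1)$-dimensional Eulerian complex on $n$ vertices. Then $f_i(\Delta)\leq f_i(J_m(n))$ for all $i$.
\end{conjecture}

Earlier work restricts either the dimension or the number of vertices. Gal \cite{G} obtained the upper bounds for flag homology spheres of dimension at most four. Zheng proved both conjectures for $m=2$ in \cite{Z1}, and treated homology manifolds and Eulerian normal pseudomanifolds for $m=3$ in \cite{Z2}. Adamaszek and Hladk\'y \cite{AH} proved Conjecture \ref{conj: spheres} for flag manifolds with $n\geq n_0(m)$ vertices, where $n_0(m)$ is extremely large. The recent theorem of Choi \cite{Ch}, which establishes Gal's conjecture and a different conjecture of Lutz and Nevo, concerns lower bounds.

Here we leave both $m$ and $n$ unrestricted and impose a condition on the degrees instead. For a vertex $v$ of a complex on $n$ vertices, let $\pi(v)$ be the number of other vertices that are not adjacent to $v$, and put
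\[a(v):=\pi(v)+3=n+2-\deg v.\]
In a join of circles, $a(v)$ is the length of the circle through $v$. We call a flag complex \emph{nearly regular} if
\begin{equation}\label{eq: nearly regular}
\sum_{v\in\tau}\frac1{a(v)}\geq \frac2{a(z)}
\end{equation}
whenever $z$ is a vertex and $\tau$ is a $3$-face that contains neither $z$ nor a neighbor of $z$. This holds, for instance, if $a(v)\leq 2a(z)$ for all non-adjacent $v$ and $z$.

Let $GJ_m(n)$ be the set of complexes $\Gamma_1*\cdots*\Gamma_m$ on $n$ vertices in which each $\Gamma_i$ is a disjoint union of circles of length at least four and has $\lfloor \frac nm\rfloor$ or $\lceil\frac nm\rceil$ vertices. Our first main result is the following.

\begin{theorem}\label{thm: edges}
Let $m\geq2$ and let $\Delta$ be a nearly regular flag $(2m-1)$-dimensional complex on $n$ vertices. If $\Delta$ is a homology manifold or an Eulerian complex, then
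\[f_1(\Delta)\leq f_1(J_m(n)).\]
Equality holds if and only if $\Delta\in GJ_m(n)$. For a homology manifold, equality holds if and only if $\Delta=J_m(n)$.
\end{theorem}

The theorem of Caro \cite{C} and Wei \cite{W} says that every flag $(d-1)$-dimensional complex satisfies $\sum_v \frac{1}{\pi(v)+1}\leq d$, and it implies Tur\'an's theorem. Our second main result gains a factor of two, at the price of replacing $\pi(v)+1$ by $\pi(v)+3$. It implies the inequality in Theorem \ref{thm: edges} in the same way.

\begin{theorem}\label{thm: Caro-Wei}
Let $d\geq 4$ and let $\Delta$ be a nearly regular flag $(d-1)$-dimensional complex that is a homology manifold or an Eulerian complex. Then
\[\sum_{v\in V(\Delta)}\frac1{\pi(v)+3}\leq\frac d2.\]
\end{theorem}

These results fall short of Conjectures \ref{conj: spheres} and \ref{conj: Eulerian} in two respects: they concern only edges, and they assume \eqref{eq: nearly regular}. What they show in general is that a counterexample to the edge bound must contain a vertex and a tetrahedron, with no edge between them, that violate \eqref{eq: nearly regular}.

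The proof classifies each vertex by its non-neighbors in a facet and sums over all facets. This classification underlies Zheng's bound on the degree sum of a facet \cite{Z1,Z2}. In graph theory it appears in Fajtlowicz's bound on the independence number \cite{F}, and averaging over all maximum independent sets is used by Molloy and Reed \cite[Chapter 21]{MR}. The step we add is an exact identity for each vertex that splits over the links of $\Delta$. The one-dimensional links contribute nothing to it, and the two-dimensional links contribute nonnegative terms.

Section 2 collects definitions and basic facts. Section 3 establishes the counting identity. Section 4 deduces Theorem \ref{thm: Caro-Wei} and the inequality in Theorem \ref{thm: edges}. Section 5 treats the case of equality, and Section 6 contains concluding remarks.

\section{Preliminaries}

All simplicial complexes are finite. We write $V(\Delta)$ for the vertex set of $\Delta$, $f_i(\Delta)$ for its number of $i$-dimensional faces, $\lk_\Delta\rho$ for the link of a face $\rho$, and $*$ for the join. A complex is \emph{flag} if every set of pairwise adjacent vertices is a face. In a flag complex, $\lk_\Delta \rho$ is the subcomplex induced on the vertices outside $\rho$ that are adjacent to all of $\rho$. In particular it is flag, and two of its vertices are adjacent in the link exactly when they are adjacent in $\Delta$.

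Let $\Delta$ be pure of dimension $d-1$, so that its facets have $d$ vertices. It is a \emph{weak pseudomanifold} if every face with $d-1$ vertices lies in exactly two facets. Links of faces with fewer than $d$ vertices in a weak pseudomanifold are again weak pseudomanifolds. The complex $\Delta$ is \emph{Eulerian} if the link of every face, including the empty one, has the Euler characteristic of a sphere of the same dimension. It is a \emph{homology manifold} over a field if the link of every nonempty face has the homology of a sphere of the same dimension.

We use only a small part of either property. For $d\geq3$, call $\Delta$ \emph{admissible} if it is a flag weak $(d-1)$-pseudomanifold in which the link of every face with $d-3$ vertices satisfies $f_0-f_1+f_2=2$. For $d\geq4$, flag Eulerian complexes and flag homology manifolds over any field are admissible.

Given a facet $\sigma$ of a flag complex and a vertex $y\notin\sigma$, define the \emph{type} of $y$ to be
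\[T_\sigma(y):=\{v\in\sigma: v\text{ is not adjacent to }y\}.\]
The type is nonempty, since otherwise $\sigma\cup\{y\}$ would be a face.

\begin{lemma}\label{lem: flips}
Let $\Delta$ be a flag weak $(d-1)$-pseudomanifold.
\begin{enumerate}[(a)]
\item For every facet $\sigma$ and every $v\in\sigma$, exactly one vertex $v'\notin\sigma$ has type $\{v\}$. In particular, $\pi(v)\geq1$ and $f_0(\Delta)\geq 2d$.
\item If $\pi(v)=1$ and $v'$ is the non-neighbor of $v$, then $\pi(v')=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Delta$ is flag, a vertex $y\notin\sigma$ has type $\{v\}$ if and only if $(\sigma\setminus\{v\})\cup\{y\}$ is a facet. Exactly one facet other than $\sigma$ contains $\sigma\setminus\{v\}$, and (a) follows.

For (b), let $y\notin\{v,v'\}$. Then $y$ is adjacent to $v$, so some facet $\sigma$ contains both. The vertex of type $\{v\}$ with respect to $\sigma$ is a non-neighbor of $v$, so it is $v'$. Hence $v'$ is adjacent to $y$.
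\end{proof}

A flag weak $1$-pseudomanifold is a disjoint union of circles of length at least four. In the next dimension we need the following facts.

\begin{lemma}\label{lem: surfaces}
Let $\Lambda$ be an admissible $2$-dimensional complex on $N$ vertices.
\begin{enumerate}[(a)]
\item $\Lambda$ has $2N-4$ triangles.
\item A vertex of degree $\delta$ lies in exactly $\delta$ triangles, and $4\leq\delta\leq N-2$.
\item If $u$ and $w$ are adjacent, then $\deg u+\deg w\leq N+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $3f_2=2f_1$ and $N-f_1+f_2=2$. The link of a vertex of degree $\delta$ is a disjoint union of circles of length at least four with $\delta$ vertices in total. It therefore has $\delta\geq4$ edges, and $\delta\leq N-2$ by Lemma \ref{lem: flips}(a). This gives (b). Adjacent vertices $u$ and $w$ have exactly two common neighbors, so the union of their neighborhoods has $\deg u+\deg w-2$ elements. This gives (c).
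\end{proof}

\section{A counting identity for flag weak pseudomanifolds}

Throughout this section $\Delta$ is a flag weak $(d-1)$-pseudomanifold. Let $\varphi$ be the number of its facets, and let $\varphi(z)$ be the number of facets that contain the vertex $z$. For $j\geq1$, define
\begin{align*}
A_j(z,\Delta)&:=\#\{\sigma: z\notin\sigma,\ |T_\sigma(z)|=j\},\\
B_j(z,\Delta)&:=\#\{(\sigma,y): y\notin\sigma,\ z\in T_\sigma(y),\ |T_\sigma(y)|=j\},
\end{align*}
where $\sigma$ ranges over facets and $y$ over vertices. We also put
\[D_j(z,\Delta):=B_j(z,\Delta)-2A_j(z,\Delta).\]

\begin{lemma}\label{lem: vertex identity}
Every vertex $z$ of $\Delta$ satisfies
\[a(z)\varphi(z)-2\varphi=\sum_{j=2}^d D_j(z,\Delta).\]
\end{lemma}
\begin{proof}
Write $A_j=A_j(z,\Delta)$ and $B_j=B_j(z,\Delta)$. Sorting the facets that avoid $z$ by the size of $T_\sigma(z)$ gives
\[\varphi=\varphi(z)+\sum_{j\geq1}A_j.\]
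The condition $z\in T_\sigma(y)$ says that $z\in\sigma$ and that $y$ is a non-neighbor of $z$. Hence
\[\pi(z)\varphi(z)=\sum_{j\geq 1}B_j.\]

By Lemma \ref{lem: flips}(a), $B_1=\varphi(z)$. If $T_\sigma(z)=\{v\}$, then $(\sigma\setminus\{v\})\cup\{z\}$ is a facet containing $z$. Each facet $\sigma'$ containing $z$ arises in this way from exactly one $\sigma$, namely the other facet through $\sigma'\setminus\{z\}$. So $A_1=\varphi(z)$ as well. Therefore
\[(\pi(z)+3)\varphi(z)-2\varphi=\big(\varphi(z)+B_1-2A_1\big)+\sum_{j\geq2}(B_j-2A_j),\]
and the expression in the first parentheses is zero.
\end{proof}

The $j$-th term depends only on the links of dimension $j-1$.

\begin{lemma}\label{lem: localization}
For $1\leq j\leq d$ and every vertex $z$,
\[D_j(z,\Delta)=\sum_\rho D_j(z,\lk_\Delta\rho),\]
where the sum is over the faces $\rho$ with $d-j$ vertices such that $z$ is a vertex of $\lk_\Delta\rho$.
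\end{lemma}
\begin{proof}
Suppose that $y\notin\sigma$ and $|T_\sigma(y)|=j$. Put $\tau=T_\sigma(y)$ and $\rho=\sigma\setminus\tau$. Then $|\rho|=d-j$, the set $\tau$ is a facet of $\lk_\Delta\rho$, and $y$ is a vertex of $\lk_\Delta\rho$ outside $\tau$ that is adjacent to no vertex of $\tau$. Conversely, any triple $(\rho,\tau,y)$ with these properties gives a facet $\sigma=\rho\cup\tau$ with $T_\sigma(y)=\tau$.

These two constructions are mutually inverse. Restricting to $y=z$ proves the formula for $A_j$, and restricting to $z\in\tau$ proves it for $B_j$.
\end{proof}

We can now evaluate the first two terms. For a face $\rho$ with $d-3$ vertices, let $N_\rho$ be the number of vertices of $\lk_\Delta\rho$, and let $\delta_\rho(z)$ be the degree of $z$ in $\lk_\Delta\rho$.

\begin{lemma}\label{lem: low terms}
Let $d\geq2$. Then $D_2(z,\Delta)=0$ for every vertex $z$. If $\Delta$ is admissible, then
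\[D_3(z,\Delta)=\sum_\rho\big(\delta_\rho(z)-4\big)\big(N_\rho-2-\delta_\rho(z)\big),\]
where $\rho$ ranges over the faces with $d-3$ vertices whose link contains $z$. Every summand is nonnegative.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a disjoint union of circles of length at least four, with $N$ vertices. Computed in $\Lambda$, we have $a(z)=N$, $\varphi(z)=2$ and $\varphi=N$. So Lemma \ref{lem: vertex identity} gives $D_2(z,\Lambda)=0$. The first claim now follows from Lemma \ref{lem: localization}.

Next let $\Lambda$ be an admissible $2$-dimensional complex with $N$ vertices, and let $z$ have degree $\delta$ in $\Lambda$. Computed in $\Lambda$, we have $a(z)=N+2-\delta$. By Lemma \ref{lem: surfaces}, $\varphi(z)=\delta$ and $\varphi=2N-4$. Since $D_2(z,\Lambda)=0$, Lemma \ref{lem: vertex identity} gives
\[D_3(z,\Lambda)=\delta(N+2-\delta)-2(2N-4)=(\delta-4)(N-2-\delta).\]
This is nonnegative by Lemma \ref{lem: surfaces}(b). Applying Lemma \ref{lem: localization} once more proves the second claim.
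\end{proof}

The following identity is the main result of this section. It needs no assumption on the degrees.

\begin{proposition}\label{prop: identity}
Let $\Delta$ be an admissible $(d-1)$-dimensional complex. Then
\begin{equation}\label{eq: identity}
\varphi\cdot\Big(d-\sum_{z}\frac2{a(z)}\Big)=\sum_z\frac{D_3(z,\Delta)}{a(z)}+\sum_{(\sigma,y)}\Big(\sum_{v\in T_\sigma(y)}\frac1{a(v)}-\frac2{a(y)}\Big).
\end{equation}
Here $z$ ranges over all vertices, and $(\sigma,y)$ ranges over the pairs consisting of a facet $\sigma$ and a vertex $y\notin\sigma$ with $|T_\sigma(y)|\geq4$.
\end{proposition}
\begin{proof}
Divide the identity of Lemma \ref{lem: vertex identity} by $a(z)$ and sum over $z$. Since $\sum_z\varphi(z)=d\varphi$, the left-hand side becomes the left-hand side of \eqref{eq: identity}. On the right, the terms with $j=2$ vanish by Lemma \ref{lem: low terms}, and those with $j=3$ form the first sum.

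A pair $(\sigma,y)$ with $|T_\sigma(y)|=j$ is counted once in $A_j(y,\Delta)$. It is also counted once in $B_j(v,\Delta)$ for each $v\in T_\sigma(y)$, and nowhere else. So the terms with $j\geq4$ form the second sum.
\end{proof}

\section{Counting edges of nearly regular flag complexes}

We prove the two inequalities for all admissible complexes. The first statement below contains Theorem \ref{thm: Caro-Wei}.

\begin{theorem}\label{thm: admissible Caro-Wei}
Every nearly regular admissible $(d-1)$-dimensional complex satisfies $\sum_v\frac1{a(v)}\leq\frac d2$.
\end{theorem}
\begin{proof}
The first sum on the right-hand side of \eqref{eq: identity} is nonnegative by Lemma \ref{lem: low terms}. If $|T_\sigma(y)|\geq4$, then any four vertices of $T_\sigma(y)$ form a $3$-face that contains neither $y$ nor a neighbor of $y$. By \eqref{eq: nearly regular}, the term of $(\sigma,y)$ in the second sum is nonnegative.
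\end{proof}

The passage to edges must take into account that $m$ need not divide $n$.

\begin{proposition}\label{prop: edges}
Let $m\geq2$ and let $\Delta$ be a nearly regular admissible $(2m-1)$-dimensional complex on $n$ vertices. Put $q=\lfloor\frac nm\rfloor$. Then $f_1(\Delta)\leq f_1(J_m(n))$. If equality holds, then $\sum_v\frac1{a(v)}=m$, and $a(v)\in\{q,q+1\}$ for every vertex $v$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem: flips}(a), $n\geq 4m$, so $q\geq4$. Since $a(v)$ is an integer, $(a(v)-q)(a(v)-q-1)\geq0$. Equivalently,
\begin{equation}\label{eq: chord}
a(v)\geq 2q+1-\frac{q(q+1)}{a(v)},
\end{equation}
with equality if and only if $a(v)\in\{q,q+1\}$. Summing over $v$ and applying Theorem \ref{thm: admissible Caro-Wei} with $d=2m$, we obtain
\begin{equation}\label{eq: sum}
\sum_v a(v)\geq(2q+1)n-q(q+1)\sum_v\frac1{a(v)}\geq (2q+1)n-q(q+1)m.
\end{equation}

In $J_m(n)$ we have $a(v)\in\{q,q+1\}$ for all $v$, and each circle contributes $1$ to $\sum_v\frac1{a(v)}$. So both inequalities in \eqref{eq: sum} are equalities for $J_m(n)$. Every complex on $n$ vertices satisfies
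\[2f_1=n(n+2)-\sum_va(v).\]
Hence $f_1(\Delta)\leq f_1(J_m(n))$, and equality forces equality in both steps of \eqref{eq: sum}.
\end{proof}

\begin{example}
A flag weak pseudomanifold is nearly regular in each of the following cases.
\begin{enumerate}[(a)]
\item $\max_v\pi(v)\leq 2\min_v\pi(v)+3$. Then $a(v)\leq2a(z)$ for all $v$ and $z$.
\item Every vertex has at most seven non-neighbors. Let $v$ and $z$ be non-adjacent. Either $a(v)=a(z)=4$ by Lemma \ref{lem: flips}(b), or $a(v)\leq 10\leq 2a(z)$.
\item There is a set $X$ of pairwise non-adjacent vertices such that $a(v)\leq\frac32a(z)$ whenever $v\notin X$ and $z$ is a non-neighbor of $v$. Every $3$-face has at least three vertices outside $X$, and these suffice for \eqref{eq: nearly regular}. The vertices of $X$ may have arbitrarily small degree.
\item The graph has no induced subgraph consisting of a $K_4$ and an isolated vertex. Then \eqref{eq: nearly regular} is vacuous.
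\end{enumerate}
\end{example}

\section{The case of equality}

We first characterize equality in Theorem \ref{thm: admissible Caro-Wei} under a strict form of the degree condition.

\begin{proposition}\label{prop: equality}
Let $\Delta$ be an admissible $(d-1)$-dimensional complex in which $a(v)<2a(z)$ for all non-adjacent vertices $v$ and $z$. If $\sum_v\frac1{a(v)}=\frac d2$, then $\Delta$ is a join in which each factor is either $\Sp^0$ or a disjoint union of circles of length at least four.
\end{proposition}
\begin{proof}
The left-hand side of \eqref{eq: identity} is zero. Every term of the first sum on the right is nonnegative, and every term of the second sum is strictly positive by our assumption. So the second sum is empty, and $D_3(z,\Delta)=0$ for all $z$.

Each pair $(\sigma,y)$ with $|T_\sigma(y)|=3$ contributes $3-2=1$ to $\sum_zD_3(z,\Delta)$. Hence there is no such pair, and every type has one or two elements. Moreover, Lemma \ref{lem: low terms} shows that
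\begin{equation}\label{eq: degrees}
\delta_\rho(z)\in\{4,N_\rho-2\}
\end{equation}
for every face $\rho$ with $d-3$ vertices and every vertex $z$ of its link.

Fix a facet $\sigma$. For distinct $v,w\in\sigma$, let $Z_{vw}$ be the vertex set of $\lk_\Delta(\sigma\setminus\{v,w\})$. It consists of $v$, $w$, the vertices $v'$ and $w'$ of types $\{v\}$ and $\{w\}$, and all vertices of type $\{v,w\}$. Call $\{v,w\}$ a \emph{long pair} of $\sigma$ if $|Z_{vw}|>4$, that is, if some vertex has type $\{v,w\}$.

We claim that distinct long pairs of $\sigma$ are disjoint. Suppose that $\{v,w\}$ and $\{u,v\}$ are both long, and let $\rho=\sigma\setminus\{u,v,w\}$. Then $\delta_\rho(u)=|Z_{vw}|>4$ and $\delta_\rho(w)=|Z_{uv}|>4$. By \eqref{eq: degrees}, both degrees equal $N_\rho-2$, so $N_\rho>6$. On the other hand, Lemma \ref{lem: surfaces}(c) gives $2N_\rho-4\leq N_\rho+2$, that is, $N_\rho\leq6$. This contradiction proves the claim.

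It follows that $V(\Delta)$ is partitioned into the following \emph{blocks}: the sets $Z_{vw}$ for the long pairs $\{v,w\}$, and the sets $\{v,v'\}$ for the vertices $v\in\sigma$ that lie in no long pair. We show that every non-neighbor of a vertex lies in the block of that vertex.

Let $\{v,w\}$ be a long pair. A non-neighbor of $v$ has a type containing $v$. This type is $\{v\}$ or $\{v,w\}$, so the non-neighbor lies in $Z_{vw}$. Now let $z$ be any vertex of $Z_{vw}$, and let $z^+$ be a neighbor of $z$ in $\lk_\Delta(\sigma\setminus\{v,w\})$. Then
\[\sigma'=(\sigma\setminus\{v,w\})\cup\{z,z^+\}\]
is a facet, and $\{z,z^+\}$ is a long pair of $\sigma'$ with the same block $Z_{vw}$. The argument just given, applied to $\sigma'$, shows that all non-neighbors of $z$ lie in $Z_{vw}$.

If $v\in\sigma$ lies in no long pair, then $v'$ is its only non-neighbor. By Lemma \ref{lem: flips}(b), $v$ is also the only non-neighbor of $v'$.

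Thus vertices in different blocks are adjacent. Since $\Delta$ is flag, it is the join of the subcomplexes induced on the blocks. Each of these is either $\Sp^0$ or a one-dimensional link, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: edges}]
The complex $\Delta$ is admissible, so the inequality is Proposition \ref{prop: edges}.

Suppose that equality holds, and let $q=\lfloor\frac nm\rfloor\geq4$. By Proposition \ref{prop: edges}, $\sum_v\frac1{a(v)}=m$ and all values $a(v)$ lie in $\{q,q+1\}$. Hence Proposition \ref{prop: equality} applies. Since facets have $2m$ vertices, the number of factors $\Sp^0$ is even, and we may group them in pairs to form circles of length four. So $\Delta=\Gamma_1*\cdots*\Gamma_m$, where each $\Gamma_i$ is a disjoint union of circles of length at least four.

For $v\in V(\Gamma_i)$ we have $a(v)=f_0(\Gamma_i)$. The numbers $f_0(\Gamma_i)$ therefore lie in $\{q,q+1\}$ and sum to $n$, which means that $\Delta\in GJ_m(n)$.

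Conversely, every member of $GJ_m(n)$ has the same degree sequence as $J_m(n)$, and hence the same number of edges. It is Eulerian, being a join of Eulerian complexes. It is nearly regular, since non-adjacent vertices have the same value of $a$.

Finally, since $m\geq2$, each $\Gamma_i$ is the link of a nonempty face. If $\Delta$ is a homology manifold, then $\Gamma_i$ is connected, and so $\Delta=J_m(n)$.
\end{proof}

For $m=2$, the set $GJ_m(n)$ is the family of maximizers that Zheng \cite{Z1} found among all flag $3$-dimensional Eulerian complexes.

\section{Concluding Remarks}

The condition on two-dimensional links cannot be dropped from the characterization of equality. Consider the chessboard complex whose faces are the placements of non-attacking rooks on a board with $2m$ rows and $2m+1$ columns. It is a flag weak $(2m-1)$-pseudomanifold on $n=2m(2m+1)$ vertices, and $a(v)=4m+2=\frac nm$ for every vertex. So it is nearly regular and has exactly as many edges as $J_m(n)$. For $m\geq2$ it is not in $GJ_m(n)$, as its two-dimensional links are tori.

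The proof of Theorem \ref{thm: admissible Caro-Wei} cannot be carried out one vertex at a time. In dimension two, Lemmas \ref{lem: vertex identity} and \ref{lem: low terms} give $a(z)\varphi(z)\geq2\varphi$ for every vertex $z$, but this fails in dimension three. Subdividing an edge of $J_2(n)$ that joins the two circles creates a vertex $z$ with $\varphi(z)=8$ and $a(z)<n$, while $\varphi$ grows quadratically in $n$. In Proposition \ref{prop: identity} the deficit at such a vertex is offset by a surplus at its non-neighbors. Near regularity is used only to guarantee this compensation, and we expect that the conclusion does not depend on it.

\begin{conjecture}\label{conj: Caro-Wei}
Every flag homology $(d-1)$-manifold with $d\geq4$ satisfies $\sum_v\frac1{\pi(v)+3}\leq\frac d2$.
\end{conjecture}

By the proof of Proposition \ref{prop: edges}, this would give the edge inequality of Conjecture \ref{conj: spheres} for all $m$ and $n$.

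Theorem \ref{thm: Caro-Wei} also applies in even dimensions, where it is tight on suspensions of joins of circles. Together with the Cauchy--Schwarz inequality it gives $f_1\leq\big(1-\frac2d\big)\frac{n^2}2+n$. For odd $d$ this is in general weaker than the bound conjectured by Adamaszek and Hladk\'y \cite[Conjecture 18]{AH}. Reaching their bound would require a lower estimate for the right-hand side of \eqref{eq: identity} that uses the parity of $d$.

\end{document}
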